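# REGULAR SOLITONS OF $N=1$ SUPERSYMMETRIC MODIFIED KDV EQUATIONS: CONSTRUCTION AND COMPLETENESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N=1$ mKdV equation is shown to have regular multisoliton solutions on a nonzero background, made of any number of dark solitons and at most one kink. They follow from a single determinant formula with unconstrained fermionic parameters. Each dark soliton carries two fermionic modes which oscillate in its rest frame, and collisions rescale these modes without mixing them. We prove that these are all the exponentially confined solutions with real body, over any finitely generated Grassmann algebra, and that the zero background admits none except zero. The confined solutions of the $N=1$ mKdV B equation are classified as well.

## 1 Introduction

Solitons and $\tau$ functions are among the basic objects attached to an integrable equation, and Hirota's method [1] is a direct way to find them. The method has been carried over to superspace [2,3]. There a soliton has fermionic as well as bosonic parameters. One must then ask how many fermionic parameters it can carry, and whether a given list of solutions is complete.

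Ghosh and Sarma [4] bilinearized the $N=1$ mKdV equation [5] for an odd superfield $\psi$,
$$\partial_t\psi+D^6\psi-3\psi D^3\psi D\psi-3(D\psi)^2D^2\psi=0,\tag{1.1}$$
and the $N=1$ mKdV B equation for an even superfield $\Psi$,
$$\partial_t\Psi+D^6\Psi-2D^2\Psi^3=0,\tag{1.2}$$
where $D=\partial_\theta+\theta\partial_x$. They worked out up to three solitons on the zero background and outlined the general case. Their solutions of (1.1) are subject to $k_i\zeta_j=k_j\zeta_i$, and the real soliton is a singular cosech. Liu, Hu and Zhang [6] removed the constraint, and vertex operator solutions were given in [7]. Liu and Mañas [8] found Pfaffian Darboux formulae for the related super KdV and sine-Gordon equations.

The work closest to ours is that of Adans et al. [9], who constructed deformed vertex operators and soliton solutions over nonzero vacua. The super Gardner equation of [10] is a different equation from (1.1) on a background. In the bosonic theory, dark solitons and kinks are well known [11], and multisolitons have been characterized by the absence of dispersion [12]. We know of no formula for an arbitrary number of regular solitons of (1.1) with all their fermionic modes, and of no completeness theorem.

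In this paper we obtain both. Fields take values in a complex Grassmann algebra $\mathcal G$ with finitely many generators. The *body* $z^\circ$ of $z\in\mathcal G$ is its numerical part. A smooth function $y$ on $\mathbb R^2$ is called *confined* if, for some $\delta>0$,
$$\|\partial_x^m y(x,t)\|\le C_m\,e^{C_m|t|-\delta|x|},\qquad m=0,1,2,\dots\tag{1.3}$$
A smooth solution $\psi=\xi+\theta v$ is *confined on the background* $c\ge0$ if $\xi$ is confined, $v-c$ obeys (1.3) for $x\le0$, and one of $v\pm c$ obeys (1.3) for $x\ge0$. We find all such solutions with real $v^\circ$. The obstacle to a term by term Hirota expansion is that the two localized fermionic modes of a dark soliton are in exact resonance with the soliton itself.

Section 2 gives the determinant formula and the bilinear equations for (1.1), and section 3 treats (1.2). One soliton and $N$ soliton solutions occupy sections 4 and 5. Collisions are computed in section 6, completeness is proved in section 7, and section 8 concludes.

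## 2 $N=1$ mKdV equation

In components, (1.1) reads
$$\xi_t+\xi_{xxx}-3v(v\xi)_x=0,\qquad v_t+v_{xxx}-6v^2v_x+3(v\xi\xi_x)_x=0.\tag{2.1}$$
Since $\xi^2=\xi_x^2=0$, these equations say that $\mathcal L\xi=\mathcal Lv=0$ for the single operator
$$\mathcal L=\partial_t+\partial_x^3+3(\xi\xi_x-v^2)\partial_x+3\left(\xi\xi_x-\tfrac12v^2\right)_x.\tag{2.2}$$
We apply to it the binary Darboux transformation in matrix form [13]. The transformation is standard. The supersymmetric ingredient is the condition (2.5) below.

Let $w$ be an even solution of the ordinary mKdV equation, and put $\mathcal L_0=\partial_t+\partial_x^3-3w^2\partial_x-3ww_x$, so that $\mathcal L_0w=0$. If $\mathcal L_0y=\mathcal L_0z=0$, the equations
$$m_x=yz,\qquad m_t=-y_{xx}z+y_xz_x-yz_{xx}+3w^2yz\tag{2.3}$$
are compatible, and we call $m$ a potential of $(y,z)$.

Take an even column $g$ with $\mathcal L_0g=0$, a symmetric matrix $M$ of potentials of $(g_j,g_l)$, and a column $h$ of potentials of $(g_j,w)$. Suppose that for a constant matrix $\Lambda$
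$$g_x=\Lambda g+wh,\qquad \Lambda M+M\Lambda^T=gg^T-hh^T.\tag{2.4}$$
Let a constant matrix $\Gamma$ and a constant odd column $\zeta$ satisfy
$$\Gamma-\Gamma^T=\zeta\zeta^T,\qquad \Lambda^T\Gamma+\Gamma^T\Lambda=0.\tag{2.5}$$
All matrices have even entries, so determinants are ordinary ones.

**Theorem 1.** *Wherever $\Delta=1+M\Gamma$ is invertible, the fields*
$$v=w-h^T\Gamma\hat g,\qquad \xi=\zeta^T\hat g,\qquad\text{where }\hat g=\Delta^{-1}g,\tag{2.6}$$
*solve (2.1), and*
$$\partial_x^2\log\det\Delta=w^2-v^2+\xi\xi_x.\tag{2.7}$$

*Proof.* Put $r=\Gamma^Tg$, $P=r^T\hat g$ and $R=r_x^T\hat g$. Then $\Delta_x=gr^T$ and $P=\partial_x\log\det\Delta$. Differentiating $g=\Delta\hat g$ gives
$$\begin{aligned}g_x&=\Delta(\hat g_x+P\hat g),\\
g_t&=\Delta\hat g_t-Pg_{xx}+Rg_x+(3w^2P-r_{xx}^T\hat g)g,\\
g_{xxx}&=\Delta\hat g_{xxx}+Pg_{xx}+(3P_x-R)g_x+(3P_{xx}-3R_x+r_{xx}^T\hat g)g.\end{aligned}$$
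Hence $\mathcal L_0g=0$ becomes
$$\hat g_t+\hat g_{xxx}+3(P_x-w^2)\hat g_x+3\left(P_x+\tfrac12P^2-R-\tfrac12w^2\right)_x\hat g=0.\tag{2.8}$$
This step did not use (2.4) or (2.5). We may therefore append to $g$ another solution $y$ of $\mathcal L_0y=0$, and border $\Gamma$ with zeros. This leaves $P$ and $R$ unchanged and shows that
$$\hat y=y-m^T\Gamma\hat g\tag{2.9}$$
also solves (2.8), where $m_j$ is a potential of $(g_j,y)$. For $y=w$ we get $\hat y=v$. Thus $v$ and $\xi$ both solve (2.8), and it remains to identify its operator with (2.2).

Let $\gamma=\Gamma\hat g$, so that $g=\hat g+M\gamma$, $g^T\gamma=P$ and $h^T\gamma=w-v$. As $\Lambda^T\Gamma$ is antisymmetric, (2.4) gives
$$g^T\Lambda^T\gamma=\gamma^TM\Lambda^T\gamma=\tfrac12\left[P^2-(w-v)^2\right].$$
Since $R=g^T\Lambda^T\gamma+w(w-v)$, we obtain
$$2R=P^2+w^2-v^2.\tag{2.10}$$
Next let $e=\Delta^{-1}g_x=\hat g_x+P\hat g$. The matrix $\Delta^T\Gamma=\Gamma+\Gamma^TM\Gamma$ differs from its transpose by $\zeta\zeta^T$. Therefore
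$$g^T\Gamma e-g_x^T\Gamma\hat g=\hat g^T\zeta\zeta^Te=\xi\xi_x.$$
The left side equals $P_x+P^2-2R$. With (2.10) this gives $P_x=w^2-v^2+\xi\xi_x$, which is (2.7). Substituting it and (2.10) in (2.8) yields (2.2). ∎

On a constant background $w=c>0$ we use
$$g_j=e^{q_jx+(3c^2q_j-q_j^3)t},\quad h_j=\frac{c\,g_j}{q_j},\quad M_{jl}=\frac{g_jg_l}{q_j+q_l},\quad \Lambda_j=q_j-\frac{c^2}{q_j},\tag{2.11}$$
with $\Lambda=\mathrm{diag}(\Lambda_j)$ and even constants $q_j$ satisfying $\mathrm{Re}\,q_j^\circ>0$. These data satisfy (2.3) and (2.4), because
$$\Lambda_j\pm\Lambda_l=\frac{(q_j\pm q_l)(q_jq_l\mp c^2)}{q_jq_l}.\tag{2.12}$$
For diagonal $\Lambda$, (2.5) implies
$$(\Lambda_j+\Lambda_l)\Gamma_{jl}=\Lambda_l\zeta_j\zeta_l.\tag{2.13}$$

The determinant is the bosonic part of the product of the two $\tau$ functions of [4,6]. To see this, write $\psi=D\Phi$, with $\Phi$ normalized by $\Phi_t+\Phi_{xxx}-2\Phi_x^3+3\psi\psi_x\Phi_x=0$. Set $\tau_1/\tau_2=e^\Phi$ and $\tau_1\tau_2=(1-\theta\int v\xi\,dx)\det\Delta$. Then (2.7) reads $D^3\log\tau_1\tau_2=c^2\theta-\psi D\psi$. In terms of the Hirota operators $\mathbf D$ and $\mathbf S$ of [2], these two relations give
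$$\mathbf{SD}_x(\tau_1.\tau_2)=c^2\theta\,\tau_1\tau_2,\qquad(\mathbf D_t+\mathbf D_x^3-3c^2\mathbf D_x)(\tau_1.\tau_2)=0.$$
At $c=0$ these are the bilinear equations of [6]. The explicit $\theta$ reflects the breaking of supersymmetry by the background.

## 3 $N=1$ mKdV B equation

Equation (1.2) contains only even powers of $D$. It is the ordinary mKdV equation for an even field with values in the larger Grassmann algebra $\mathcal G[\theta]$. Equivalently, $(v,\xi)=(\Psi,0)$ solves (2.1) over $\mathcal G[\theta]$.

Theorem 1 with $\zeta=0$ therefore solves (1.2), and every even parameter $a$ may be replaced by $a+\theta a'$ with $a'$ odd. The fermionic component of $\Psi$ is then $\sum a'\,\partial v/\partial a$. We call $\Psi$ confined when $(\Psi,0)$ is.

## 4 One Soliton Solutions

A single index with $q=c$ has $\Lambda=0$, and (2.5) holds for any $\Gamma=a$ and any odd $\zeta$. For $a^\circ>0$ this is the kink
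$$v=c\,\frac{1-X}{1+X},\qquad \xi=\frac{\zeta e^{cx+2c^3t}}{1+X},\qquad X=\frac a{2c}e^{2cx+4c^3t}.\tag{4.1}$$

A dark soliton needs two indices $\pm$. By (2.13), $\Gamma_{+-}$ can have a nonzero body only if $\Lambda_++\Lambda_-$ is nilpotent, that is, if $q_+^\circ q_-^\circ=c^2$. This is the resonance mentioned in the introduction, and it prevents us from solving (2.13) by division. We shift the wave numbers instead. With $\sigma=\zeta_+\zeta_-$, the conditions (2.5) are solved by $\Gamma_{\pm\pm}=0$ and
$$\Gamma_{\pm\mp}=a\pm\frac\sigma2,\qquad\Lambda_\pm=\pm i\lambda\left(1\mp\frac\sigma{2a}\right),\qquad q_\pm=\tfrac12\left(\Lambda_\pm+\sqrt{\Lambda_\pm^2+4c^2}\right),\tag{4.2}$$
where $a^\circ>0$ and $0<\lambda^\circ<2c$. Put $k=q_++q_-$ and $X=ag_+g_-/k$. Inverting the $2\times2$ matrix $\Delta$ gives
$$\begin{aligned}\det\Delta&=(1+X)^2-\frac{k^2X^2}{4q_+q_-},\\
v&=c-\frac{ckX}{q_+q_-\det\Delta}\left(k+\frac{\sigma}{2a}(q_--q_+)\right),\\
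\xi&=\frac1{\det\Delta}\sum_\pm\zeta_\pm g_\pm\left(1+\frac{q_\pm-q_\mp}{2q_\pm}X\right).\end{aligned}\tag{4.3}$$

The field $v$ is a travelling wave with velocity $V=q_+^2-q_+q_-+q_-^2-3c^2$. The field $\xi$ oscillates in the same frame, since
$$g_\pm=e^{q_\pm(x-Vt)}\,e^{\mp q_+q_-(q_+-q_-)t}$$
and $q_+q_-(q_+-q_-)$ has body $ic^2\lambda^\circ$. So a dark soliton of (1.1) has two localized fermionic modes, with frequencies $\pm c^2\lambda^\circ$.

The dark soliton of (1.2) also has two, namely $\partial_av$ and $\partial_\lambda v$. In the moving frame the first is stationary and the second grows linearly in $t$.

## 5 $N$ Soliton Solutions

Let $I$ be $\{\pm1,\dots,\pm N\}$, with or without the further index $0$, and let $n=|I|$. The case $N=0$ is allowed. Choose $n$ arbitrary odd parameters $\zeta_j$, $j\in I$. Choose also $n$ even parameters, $\lambda_j$ for $j\ge1$ and $a_j$ for $j\ge0$, with
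$$0<\lambda_1^\circ<\dots<\lambda_N^\circ<2c,\qquad a_j^\circ>0.$$
Put $\lambda_{-j}=-\lambda_j$, $\lambda_0=0$, $a_{-j}=a_j$, and
$$\begin{gathered}\Lambda_j=i\lambda_j\left(1-\frac{\zeta_j\zeta_{-j}}{2a_j}\right),\qquad q_j=\tfrac12\left(\Lambda_j+\sqrt{\Lambda_j^2+4c^2}\right),\\
\Gamma_{j,-j}=a_j+\tfrac12\zeta_j\zeta_{-j},\qquad\Gamma_{jl}=\frac{\Lambda_l\zeta_j\zeta_l}{\Lambda_j+\Lambda_l}\quad(l\ne-j).\end{gathered}\tag{5.1}$$
The denominators have nonzero bodies. The conditions (2.5) read $\Gamma_{jl}-\Gamma_{lj}=\zeta_j\zeta_l$ and $\Lambda_j\Gamma_{jl}+\Lambda_l\Gamma_{lj}=0$, and both hold entry by entry.

We use the real quantities
$$k_j=\sqrt{4c^2-(\lambda_j^\circ)^2},\qquad V_j=k_j^2-6c^2,\qquad\eta_j=k_j(x-V_jt).$$
Then $g_{-j}^\circ=\overline{g_j^\circ}$ and $|g_j^\circ|^2=e^{\eta_j}$.

**Theorem 2.** *For every $N$, formulae (2.6), (2.11) and (5.1) give a smooth solution of (1.1) on $\mathbb R^2$. It is confined on the background $c$, its body is real, and $v\to(-1)^nc$ as $x\to+\infty$.*

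*Proof.* The body of $M\Gamma$ has entries $a_l^\circ\int_{-\infty}^xg_j^\circ\overline{g_l^\circ}\,dx$. It is a positive definite Gram matrix times a positive diagonal matrix. Expanding $\det(1+M\Gamma)$ in principal minors, we find $C$ such that
$$\det\Delta^\circ\ge C^{-1}\prod_{j\in B}|g_j^\circ|^2\quad\text{for every }B\subset I.\tag{5.2}$$
Taking $B=\emptyset$ shows that Theorem 1 applies everywhere. Complex conjugation permutes the bodies of the data by $j\to-j$, so $v^\circ$ is real.

With $\gamma=\Gamma\hat g$ and $\phi_j=g_j\gamma_j$, the system $\Delta\hat g=g$ and the field $v$ take the form
$$\hat g_j=g_jF(q_j),\qquad F(p)=1-\sum_l\frac{\phi_l}{p+q_l},\qquad v=cF(0).\tag{5.3}$$

Given $B\subset I$, call $g_j$ for $j\notin B$ and $g_j^{-1}$ for $j\in B$ the *$B$-variables*. In the system $(\Gamma^{-1}+M)\gamma=g$, divide each row $j\in B$ by $g_j$, and use $\phi_j$ in place of $\gamma_j$ as the unknown. The coefficients become polynomials in the $B$-variables. The determinant becomes
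$$\det\Gamma^{-1}\,\det\Delta\prod_{j\in B}g_j^{-2},$$
whose body is bounded away from zero by (5.2). Hence $\phi_j$, $\gamma_j$, $v$ and $\xi=\zeta^T\Gamma^{-1}\gamma$ are polynomials in the $B$-variables divided by this determinant. Differentiation in $x$ only raises the power of the denominator.

When all $g_j$ vanish, $(v,\xi)=(c,0)$. When all $g_j^{-1}$ vanish, $\gamma=0$ and every $F(q_j)=0$. Then $F=\prod_j(p-q_j)/(p+q_j)$ and $(v,\xi)=((-1)^nc,0)$.

For large $K$ and small $\delta$, all $g_j$ are $O(e^{-\delta|x|})$ in the region $x\le-K(1+|t|)$, and all $g_j^{-1}$ are $O(e^{-\delta|x|})$ in the region $x\ge K(1+|t|)$. Between these regions all of them are $O(e^{C|t|})$. This proves confinement. It also shows that the $\phi_j$ and their $x$-derivatives are $O(e^{C|t|})$ everywhere. ∎

## 6 Collision of Solitons

The velocities $V_j$, $j\ge0$, are distinct, so the solitons separate for large $|t|$.

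**Theorem 3.** *Fix $j\ge0$ in $I$, and let $t\to\pm\infty$ with $x-V_jt$ bounded. Put*
$$B=\{b\in I:\ \pm(V_j-V_b)>0\},\qquad T_l=\prod_{b\in B}\frac{q_lq_b-c^2}{q_lq_b+c^2}.$$
*Up to an exponentially small error, $((-1)^{|B|}v,\xi)$ is the solution (4.1) if $j=0$, or (4.3) with $\lambda=\lambda_j$ if $j>0$, with the parameters*
$$a_j\to T_jT_{-j}a_j,\qquad\zeta_j\to T_j\zeta_j,\qquad\zeta_{-j}\to T_{-j}\zeta_{-j}.\tag{6.1}$$

*Proof.* In this limit $g_{\pm j}$ grow at most polynomially, and all other $B$-variables are exponentially small. By the proof of Theorem 2 we may set the latter to zero. Setting $g_l=0$ simply deletes the index $l$. We treat the indices in $B$ one soliton at a time.

Let $B'=\{b,-b\}$ or $B'=\{0\}$, and set $g_b^{-1}=0$ for $b\in B'$. Then $F(q_b)=0$ and $(\Gamma\hat g)_b=0$ for $b\in B'$.

The first condition gives $F=\Pi\tilde F$, where $\Pi(p)=\prod_{b\in B'}(p-q_b)/(p+q_b)$. Since $\Pi(-p)=1/\Pi(p)$, the function $\tilde F$ has the form (5.3) over the remaining indices, with $\tilde\phi_l=\Pi(q_l)\phi_l$. Also $\Pi(0)=(-1)^{|B'|}$.

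The second condition eliminates $\hat g_b$. It replaces $\Gamma$ and $\zeta$ by Schur complements,
$$\tilde\Gamma_{lm}=\Gamma_{lm}-\Gamma_{lB'}\Gamma_{B'B'}^{-1}\Gamma_{B'm},\qquad\tilde\zeta_m=\zeta_m-\zeta_{B'}^T\Gamma_{B'B'}^{-1}\Gamma_{B'm}.$$
We claim that
$$\tilde\Gamma_{lm}=\rho_l\rho_m\Gamma_{lm},\qquad\tilde\zeta_m=\rho_m\zeta_m,\qquad\text{where }\rho_l=\prod_{b\in B'}\frac{\Lambda_l+\Lambda_b}{\Lambda_l-\Lambda_b}.\tag{6.2}$$

For $B'=\{0\}$ this is immediate, because $\Lambda_0=0$, $\Gamma_{l0}=0$ and $\zeta_0\Gamma_{0m}=0$. For a pair, put $\nu=\zeta_b\zeta_{-b}/a_b$, $\ell=i\lambda_b$, $y=\Lambda_l$ and $z=\Lambda_m$. Using $\nu^2=0$ we find from (5.1)
$$\rho_m=1-\frac{2\nu\ell z}{z^2-\ell^2},\qquad \zeta_m-\tilde\zeta_m=\nu z\zeta_m\left(\frac1{z-\ell}-\frac1{z+\ell}\right),$$
$$\Gamma_{lm}-\tilde\Gamma_{lm}=\frac{2\nu\ell(yz-\ell^2)\,z\zeta_l\zeta_m}{(y^2-\ell^2)(z^2-\ell^2)}=2\nu\ell\left(\frac y{y^2-\ell^2}+\frac z{z^2-\ell^2}\right)\Gamma_{lm}.$$
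The last step uses (2.13). This proves (6.2).

We thus recover (5.3) with the indices $B'$ deleted, $v$ multiplied by $(-1)^{|B'|}$, and $g_l$ multiplied by $\rho_l\Pi(q_l)$. By (2.12) this factor is $\prod_{b\in B'}(q_lq_b-c^2)/(q_lq_b+c^2)$. Repeating the step gives $g_{\pm j}\to T_{\pm j}g_{\pm j}$, which is equivalent to (6.1). ∎

The scattering therefore factorizes into two-body collisions, and each soliton keeps its own value of $\zeta_j\zeta_{-j}/a_j$. Fermionic parameters of different solitons are never exchanged. On the zero background, by contrast, the two soliton solution of [6] mixes them.

## 7 Completeness of the Soliton Solutions

**Theorem 4.** *Let $\psi$ be a solution of (1.1) with real body, confined on the background $c$. If $c=0$, then $\psi=0$. If $c>0$, then $\psi$ is one of the solutions of Theorem 2, and the set $I$ and all the parameters are uniquely determined by $\psi$.*

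We first identify the body. We then solve the two linearized equations, and finally lift the result to $\mathcal G$. In the first two steps $v$ denotes the body.

**Step 1: the body.** The Miura image $u=v^2-v_x-c^2$ is a real confined solution of
$$u_t+u_{xxx}-6(u+c^2)u_x=0.$$
It is bounded on $\mathbb R^2$, by conservation of $\int u^2$ and $\int(u_x^2+2u^3)$. Its Lax pair is
$$f_{xx}=(u+\kappa^2)f,\qquad f_t=(2u+6c^2-4\kappa^2)f_x-u_xf.\tag{7.1}$$
Put $\Omega=6c^2\kappa-4\kappa^3$. The Jost solutions $f_\pm\sim e^{\kappa x+\Omega t}$, $x\to\pm\infty$, are analytic for $|\mathrm{Re}\,\kappa|<\delta/2$. Their Wronskian $\mathcal W(\kappa)$ is independent of $x$ and $t$.

Let $\kappa=\delta/4+is$ with $|s|\ge1$. Choose $L=C(1+|t|)$ so that $\int_{|x|>L}e^{\delta|x|/2}|u|\,dx\le1$. The Volterra equations for $f=f_\pm$ then bound
$$|e^{-\Omega t}|\,\big(|f_x+\kappa f|+|f_x-\kappa f|\big)$$
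by $C|\kappa|e^{\delta L/4}$ at $x=\pm L$. Since $(f_x\pm\kappa f)_x=\pm\kappa(f_x\pm\kappa f)+uf$, this quantity grows in $x$ at an exponential rate of at most $\delta/4+\sup|u|$. Evaluating the Wronskian at $x=0$ gives
$$|\mathcal W|\le C|\kappa|^2e^{C|t|+2t\,\mathrm{Re}\,\Omega},\qquad\mathrm{Re}\,\Omega=3\delta s^2+O(1),$$
with $C$ independent of $s$. Letting $t\to-\infty$ shows that $\mathcal W=0$ for large $s$. By analyticity $\mathcal W\equiv0$, so $u$ is reflectionless.

We now use the classical description of real, rapidly decreasing, reflectionless KdV solutions [1,14]. There are distinct $k_1,\dots,k_N>0$ and constants $\beta_j>0$ such that, with $\eta_j=k_jx+(6c^2k_j-k_j^3)t$,
$$u=-2\partial_x^2\log\tau,\qquad\tau=\sum_{S\subset\{1,\dots,N\}}\ \prod_{j\in S}\beta_je^{\eta_j}\prod_{j<l\in S}\left(\frac{k_j-k_l}{k_j+k_l}\right)^2.$$
The eigenvalues of $-\partial_x^2+u$ are $-k_j^2/4$. Moreover $f_-(\kappa)=e^{\kappa x+\Omega t}\tau_\kappa/\tau$, where $\tau_\kappa$ is $\tau$ with $\beta_j$ multiplied by $(2\kappa-k_j)/(2\kappa+k_j)$.

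Define $f>0$ by $f_x=-vf$ and $f_t=(v_{xx}-2v^3)f$. It solves (7.1) with $\kappa=c$ and is not square integrable at $-\infty$. The operator $-\partial_x^2+u+c^2=(-\partial_x+v)(\partial_x+v)$ is therefore nonnegative and has no zero eigenvalue. Hence all $k_j<2c$. If $c=0$, this forces $u=0$. Then $v_x=v^2$, and so $v=0$.

Let $c>0$. The solutions $f_-(\pm c)$ are positive and independent, and $f$ is unbounded at $-\infty$. So $f$ is proportional to $f_-(-c)+\beta_0f_-(c)$, and positivity at $+\infty$ gives $\beta_0\ge0$. With $\eta_0=2cx+4c^3t$, the function $v=-f_x/f$ is a power series in the $e^{\eta_j}$, convergent for large negative $x$:
$$v=c-\sum_{j\ge1}\frac{2k_j^2\beta_j}{2c-k_j}e^{\eta_j}-2c\beta_0e^{\eta_0}+\cdots.\tag{7.2}$$
For numerical parameters and $\zeta=0$, the solution of Theorem 2 is a power series in the $a_je^{\eta_j}$:
$$v=c-\sum_{j\ge1}\frac{k_j}ca_je^{\eta_j}-a_0e^{\eta_0}+\cdots.\tag{7.3}$$
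Choose the $a_j$ so that the displayed terms agree, including the index $0$ exactly when $\beta_0>0$.

If the two solutions differed, their difference would contain a term $e^{kx+\omega t}$ with least $k$. The mKdV equation forces this term to satisfy $\omega=6c^2k-k^3$. A monomial $\prod e^{m_j\eta_j}$ of degree at least two never does, because $(\sum m_jk_j)^3>\sum m_jk_j^3$. So the two series agree, and by analyticity in $x$ the solutions agree everywhere. The same remark shows that $v$ determines the first degree terms of (7.3), and hence $I$, $\lambda_j$ and $a_j$.

**Step 2: the linearized equations.** Around this $v$, consider
$$y_t+y_{xxx}-3v(vy)_x=0,\tag{7.4}$$
$$y_t+y_{xxx}-6(v^2y)_x=0.\tag{7.5}$$
We show that the confined complex solutions of (7.4) have the basis $\hat g_j$, $j\in I$. Those of (7.5) have the basis formed by the $n$ derivatives $\partial v/\partial a_j$ and $\partial v/\partial\lambda_j$.

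These functions are confined solutions, as one sees from Theorem 2 by giving the parameters nilpotent increments. They are independent. Indeed, at $t=0$ and as $x\to-\infty$, (5.3) and (7.3) show that they behave as nonzero multiples of $e^{q_jx}$, $e^{k_jx}$ and $xe^{k_jx}$ respectively. It remains to bound both dimensions by $n$.

**Lemma.** *Let $y$ be confined, and let*
$$Y=e^{px+(\mu p-p^3)t}\sum_{m=0}^KA_m(x,t)p^m,\qquad A_K=1,$$
*where $\mu$ is a real constant and the $A_m$ and their $x$-derivatives are $O(e^{C|t|})$. If $\int yY\,dx$ is independent of $t$ for $|\mathrm{Re}\,p|<\delta$, then*
$$\sum_{m=0}^K(-\partial_x)^m(A_my)=0.\tag{7.6}$$

*Proof.* At $p=\delta/2+is$ the integral is $O(|p|^Ke^{C|t|+3\delta s^2t/2})$, with $C$ independent of $s$. Letting $t\to-\infty$, we see that it vanishes for large $s$. By analyticity it vanishes on the whole strip. For imaginary $p$ it is a nonzero multiple of the Fourier transform of the left side of (7.6). ∎

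For (7.4), formula (2.9) applied to the exponential $e^{px+(3c^2p-p^3)t}$ gives the solution
$$Y=e^{px+(3c^2p-p^3)t}F(p)\prod_{j\in I}(p+q_j).$$
It has the form required by the Lemma, with $K=n$. The integral $\int yY\,dx$ is conserved, by (2.3) with $w=v$. Hence $y(\cdot,0)$ solves a fixed linear ordinary differential equation of order $n$.

For (7.5), the function $z=2vy-y_x$ is a confined solution of the linearized KdV equation $z_t+z_{xxx}-6((u+c^2)z)_x=0$. By (7.1), the adjoint equation is solved by
$$Y=f_-(p/2)^2\prod_{j=1}^N(p+k_j)^2,$$
which has the required form with $K=2N$. So $z(\cdot,0)$ lies in a space of dimension $2N$. The kernel of $y\mapsto2vy-y_x$ is spanned by $\exp(2\int v\,dx)$, which decays at $+\infty$ only when $0\in I$. Hence $y(\cdot,0)$ lies in a space of dimension at most $n$.

For both equations, the $L^2$ energy estimate shows that $y(\cdot,0)$ determines $y$. This proves the claim. If $c=0$, then $v=0$, and the Lemma with $K=0$ gives $y=0$.

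**Step 3: the nilpotent part.** We expand in the Grassmann generators, as in the bosonization method [15]. Let $\mathcal N$ be the ideal of elements of $\mathcal G$ with zero body. Suppose that $\psi$ agrees modulo $\mathcal N^d$ with a solution of Theorem 2. Step 1 provides this for $d=1$.

Subtract the two copies of (2.1). In the difference of the solutions, the coefficient of each monomial of degree $d$ is a confined solution of (7.4) if $d$ is odd, and of (7.5) if $d$ is even.

On the other hand, change the parameters by elements of degree $d$. Modulo $\mathcal N^{d+1}$, this changes $\xi$ by $\sum_j\delta\zeta_j\,\hat g_j^\circ$, and changes $v$ by the corresponding combination of the parameter derivatives of $v^\circ$. By Step 2, exactly one such change produces agreement modulo $\mathcal N^{d+1}$.

Since $\mathcal N$ is nilpotent, the induction ends, and it gives both existence and uniqueness. For $c=0$ the same induction gives $\psi=0$. This proves Theorem 4. ∎

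Two consequences follow. Let complex conjugation act on the coefficients of elements of $\mathcal G$. It acts on the parameters by conjugating them and exchanging $\zeta_j$ with $\zeta_{-j}$. By uniqueness, a confined solution is real exactly when $\lambda_j$ and $a_j$ are real and $\zeta_{-j}=\bar\zeta_j$. In particular, a real dark soliton carries either both of its fermionic modes or neither.

Also, $\xi=0$ forces $\zeta=0$, because the $\hat g_j^\circ$ are independent. By section 3, the confined solutions of (1.2) with real body are therefore precisely those of Theorem 2 with $\zeta=0$ and with even parameters $\lambda_j+\theta\lambda_j'$ and $a_j+\theta a_j'$. For $c=0$ there is only $\Psi=0$.

## 8 Conclusion

All confined solutions with real body have been found for the $N=1$ mKdV and mKdV B equations. Nonzero ones exist only on a nonzero background, which accounts for the singularity of the real solitons on the zero background. They consist of $N$ dark solitons and at most one kink. For both equations they depend on $n$ even and $n$ odd free parameters, where $n=2N$ without a kink and $n=2N+1$ with one.

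The two equations differ in the nature of the fermionic modes. For mKdV B these are derivatives of the bosonic solution with respect to its parameters. For mKdV they are internal oscillations of the dark solitons, together with one stationary mode of the kink. The oscillating modes shift the wave numbers through (5.1), and all the modes scatter by the diagonal law (6.1). Solutions containing radiation lie outside the class (1.3), and their long time behaviour is not treated here.
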